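\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lema}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{coro}[teor]{Corollary}
\theoremstyle{definition}
\newtheorem{nota}[teor]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\mA}{\mathcal A}
\newcommand{\mC}{\mathcal C}
\newcommand{\mU}{\mathcal U}
\newcommand{\mW}{\mathcal W}
\newcommand{\ms}{\mathfrak s}
\newcommand{\ep}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\w}{\omega}
\newcommand{\W}{\Omega}
\newcommand{\wt}{\w{\cdot}t}
\newcommand{\Wc}{\W^{\rm cont}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\thi}{th}

\begin{document}
\title[Robustly pinched attractors and tracking]
{Robustly pinched attractors and the limits of tracking in systems with two time scales}
\author{Claude}
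\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of $dx/dt=f(t/\ep,t,x)$ follow the fibers of a local attractor of the averaged system for all large times, provided that these fibers are inflated or vary continuously over the hull. We prove that the failure of this continuity can be stable under perturbation. In every dimension $n\ge6$ there is a $C^2$-open set of quasiperiodic systems which have, for every nonresonant frequency vector, a local attractor whose fiber map is discontinuous almost everywhere. Its fibers are closed curves over a residual set and contain two-dimensional discs over a set of full measure. No smaller local attractor has continuous fibers. For generic phases, the pullback attractor does not attract forward in time, and tracking without inflation fails. Every system in the open set has a strange nonchaotic attractor, for which we prove an averaging principle in the mean on the whole half-line.
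\end{abstract}
\maketitle

\section{Introduction}
Consider a system driven on two time scales,
\begin{equation}\label{eq:1x}
 \frac{dx}{dt}=f(t/\ep,t,x)\,,\qquad 0<\ep\ll1\,,
\end{equation}
together with the system obtained by averaging in the first argument,
\begin{equation}\label{eq:1z}
 \frac{dz}{dt}=\hat f(t,z)\,.
\end{equation}
The classical theory compares their solutions on bounded time intervals, and on a half-line when the averaged solution is uniformly attracting \cite{SVM}. N\'u\~nez, Obaya and Rodr\'{\i}guez \cite{NOR} have recently obtained a half-line theory for general local attractors $\mA$ of the skewproduct flow generated by \eqref{eq:1z}. They prove that the solutions of \eqref{eq:1x} follow the fibers $\mA_{\wt}$ once these are {\em inflated\/} in the sense of \cite{WLK}, that is, replaced by the union of the fibers over all nearby points of the hull.

Inflation can enlarge a fiber drastically. It is shown in \cite{NOR} that it can be dropped if the fiber map $\w\mapsto\mA_\w$ is continuous, and that this continuity is equivalent to uniform forward attraction. If the hull is minimal and the continuity points have full measure, inflation can still be dropped at most times. For almost periodic forcing, those authors expect the last situation to be very common in the topological sense, and they support this with a class of scalar equations. So the precision of averaging depends on one question: {\em can a discontinuity of the fiber map always be removed by a small perturbation?} Equivalently, is the gap between pullback and uniform forward attraction \cite{KR} a degenerate phenomenon?

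The examples with an almost periodic base that we know are fragile. The pinched attractors of \cite{GOPY,Ke} rely on an invariant zero section. Those of \cite{CNO,CLOS,NOR} require a linear part with exponent exactly zero. In a nonsmooth saddle-node bifurcation \cite{Fu}, the discontinuity occurs at one value of the parameter. Persistent discontinuities do occur in bony attractors \cite{Ku}, but there the base is chaotic and has periodic orbits.

We answer the question in the negative. Theorem \ref{teor:shape} concerns a $C^2$-open set of vector fields on $\R^n$, $n\ge6$, depending on two or more angles. For each of them and each nonresonant frequency vector, there is a local attractor whose fibers are closed curves over a residual set, and have dimension at least two over a set of full measure. The continuity points of the fiber map form a null set, and the same is true for every smaller local attractor. No symmetry, parameter exclusion or arithmetic condition is involved. Theorem \ref{teor:fail} shows that forward attraction and tracking without inflation actually fail for all these systems.

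We also determine what survives. Theorem \ref{teor:sna} shows that almost every solution in the basin converges exponentially to one measurable invariant graph, which has no continuous version. This gives an open set of systems with a strange nonchaotic attractor. Theorem \ref{teor:mean} shows that, under fast almost periodic additive forcing, typical solutions of the original and averaged systems remain close in time average on $[0,\infty)$.

The construction couples two mechanisms. The first is a circle map homotopic to a Dehn twist, close to the projective action of Herman's cocycle \cite{He}. Linear cocycles of this kind were studied in depth by Avila and Krikorian \cite{AK}. Hunt and Ott \cite{HO} argued, with numerical support, that strange nonchaotic attractors are robust in this homotopy class. The rigorous constructions known to us for strongly contracting circle maps use a multiscale induction and exclude parameters or frequencies \cite{Yo,Bj,Ja,Ra}. We replace the induction by a single estimate of Wegner type \cite{We}, combined with a count of level crossings, which works for all frequencies.

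The second mechanism is an immersion of a disc into itself, which expands area while the circle map expands and contracts otherwise. Area expansion excludes sinks wherever the orbit lies, an idea familiar from pseudohyperbolic attractors \cite{TS}. Here it replaces the invariant zero section of the earlier examples. A degree argument then forces some fibers to collapse, while the Wegner estimate keeps almost all of them thick.

Section \ref{sec:2} fixes the notation and quotes the results we use. Section \ref{sec:3} constructs the open set of equations. Section \ref{sec:4} describes the local attractor. Section \ref{sec:5} contains the consequences for tracking and averaging, and Section \ref{sec:6} discusses the scope of the results.

\section{Preliminaries}\label{sec:2}
Let $\T=\R/\mathbb Z$, and let $\langle t\rangle$ be the distance from $t$ to $\mathbb Z$. We fix $k\ge1$ and $n\ge6$, and put $\W=\T\times\T^k$. A vector $\alpha\in[0,1]^k$ is {\em nonresonant\/} if $1,\alpha_1,\dots,\alpha_k$ are rationally independent. Then the rotation $\theta\mapsto\theta+\alpha$ of $\T^k$ is minimal and uniquely ergodic. For $\w=(s,\theta)$ we write $\wt=(s+t,\theta+t\alpha)$. Lebesgue measure is denoted by $|\cdot|$, and ``almost every'' refers to it unless another measure is named.

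A $C^2$ map $F\colon\W\times\R^n\to\R^n$ defines the family
\begin{equation}\label{eq:2fam}
 \frac{dz}{dt}=F(\wt,z)\,,\qquad\w\in\W\,,
\end{equation}
with solutions $v(t;\w,x)$ and local skewproduct flow $(\w,x)\mapsto(\wt,v(t;\w,x))$. A {\em local attractor\/} is a nonempty compact invariant set $\mA$ which attracts one of its neighborhoods uniformly. Its {\em basin\/} is the set of points whose orbits approach $\mA$. The fibers $\mA_\w=\{x\mid(\w,x)\in\mA\}$ depend upper semicontinuously on $\w$. Continuity of the fiber map refers to the Hausdorff metric, and $\dist$ is the Hausdorff semidistance.

If $g$ is bounded and continuous and has mean zero uniformly on long intervals, then \eqref{eq:2fam} is the averaged system of
\begin{equation}\label{eq:2fast}
 \frac{dx}{dt}=F(\wt,x)+g(t/\ep)\,.
\end{equation}
Let $x_\ep$ solve \eqref{eq:2fast} with $x_\ep(0)=\hat x$, where $(\w,\hat x)$ is in the basin of $\mA$. By \cite[Theorem 4.2 and Remark 4.5]{NOR}, if the fiber map is continuous, then
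\begin{equation}\label{eq:2track}
 \begin{gathered}
 \text{for every $\sigma>0$ there are $t_0,\ep_0>0$ such that}\\
 \dist(x_\ep(t),\mA_{\wt})\le\sigma\quad\text{for all $t\ge t_0$ and $0<\ep<\ep_0$}\,.
 \end{gathered}
\end{equation}
This is what we call {\em tracking without inflation}.

Besides the ergodic theorems of Birkhoff and Oseledets, the proofs use two standard facts.
\begin{itemize}[leftmargin=20pt]
\item[-] {\em Chain stability\/} \cite{Co}. Given a neighborhood of a local attractor of a continuous map, there is $\eta>0$ such that every $\eta$-pseudo-orbit starting in the attractor stays in that neighborhood.
\item[-] {\em Pesin's unstable manifold theorem\/} \cite{Ru}. Let $\nu$ be a compactly supported ergodic measure of a $C^2$ diffeomorphism, with $l\ge1$ positive Lyapunov exponents. Then $\nu$-almost every point $q$ lies in an embedded $C^1$ disc of dimension $l$ whose points have backward orbits converging, uniformly and exponentially, to that of $q$.
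\end{itemize}

\section{The model, the hypotheses, and the order structure}\label{sec:3}
Throughout, $C$ denotes positive constants depending only on $n$. The number $\Lambda$ is fixed, and is large enough in terms of $n$ for the finitely many inequalities required below.

\subsection{The model map}
Let $h\colon\R\to\R$ be the increasing diffeomorphism with $h(0)=0$ and $\tan\pi h(\vp)=\Lambda\tan\pi\vp$. It satisfies $h(\vp+1)=h(\vp)+1$, and its derivative is
\[
 a(\vp)=\frac{\Lambda}{\cos^2\pi\vp+\Lambda^2\sin^2\pi\vp}\in[\Lambda^{-1},\Lambda]\,.
\]
Direct computation gives $|(\log a)'|\le\pi\Lambda$, $|(\log a)''|\le C\Lambda^2$, and
\begin{equation}\label{eq:3cos}
 \cos\pi h(\vp)=\sqrt{a(\vp)/\Lambda}\,\cos\pi\vp\,,\qquad
 \sin\pi h(\vp)=\sqrt{a(\vp)\Lambda}\,\sin\pi\vp\,.
\end{equation}
Hence
\begin{equation}\label{eq:3sin}
 \sin\pi\big(h(\vp')-h(\vp)\big)=\sqrt{a(\vp)\,a(\vp')}\,\sin\pi(\vp'-\vp)\,.
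\end{equation}
For $y\in\mathbb C$ with $|y|\le1$, define
\[
 P(y)=\Big(\frac12+\frac14\operatorname{Im}y\Big)\,e^{64\,i\operatorname{Re}y}\,,
 \qquad\text{and put}\qquad b=\frac{a}{a+20000}\,.
\]
The map $P$ winds the disc many times around an annulus. It satisfies $|P|\le3/4$, $\|DP\|\le48$ and $|\det DP|\ge4$.

We use the coordinates $w=\Lambda^{-3}(y,\xi)\in\mathbb C\times\R^{n-3}=\R^{n-1}$. Let $D$ be the convex set given by $|y|\le1$ and $|\xi|\le1/2$. Its diameter in the coordinates $w$ is less than $\Lambda^{-2}$. Points of $M=\T\times D$ are written $p=(\vp,w)$, and
\[
 d(p,p')=\max\big(\langle\vp-\vp'\rangle,\,|w-w'|\big)\,.
\]
Tangent vectors $u=(u^\vp,u^w)$ have the corresponding maximum norm. The model is the family of noninvertible maps
\[
 G^0_\theta(\vp,y,\xi)=\big(\theta_1+h(\vp),\;b(\vp)\,P(y),\;0\big)\,,\qquad\theta\in\T^k.
\]

\subsection{The hypotheses and the open set of equations}
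Let $G_\theta(\vp,w)=(\Phi,W)$ be a family of maps of $M$ which is $C^2$ in $(\theta,\vp,w)$. We consider the following conditions, where $a$ and $b$ are evaluated at $\vp$:
\begin{enumerate}[leftmargin=25pt,label={\bf g\arabic*}]
\item\label{g1} $G_\theta(M)\subset\operatorname{int}M$ and $\langle\Phi-\theta_1-h(\vp)\rangle<\Lambda^{-1}$;
\item\label{g2} $|\partial_\vp\Phi-a|+\|\partial_w\Phi\|<a/100$ and $|\partial_\vp W|+\|\partial_wW\|<a/100$;
\item\label{g3} $|\partial_{\theta_1}\Phi-1|<1/100$ and $|\partial_{\theta_1}W|<1/100$;
\item\label{g4} the derivative of $p\mapsto DG_\theta(p)$ has norm less than $\Lambda^4$;
\item\label{g5} with $E=\{\xi=0\}$, the map $DG_\theta(p)$ sends each $3$-plane which is the graph of a linear map $E\to E^\perp$ of norm at most $1$ onto another such plane, and multiplies the volume of the projection onto $E$ by more than $3ab^2$.
\end{enumerate}
All of them hold in a $C^2$-neighborhood of $G^0$. Indeed, the model satisfies
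\[
 \|\partial_wW\|\le48\,b<a/400\,,\qquad|\partial_\vp W|\le\pi\Lambda^{-2}b\,,
\]
and its second derivatives are bounded by $C\Lambda^3$. Its derivative vanishes on $E^\perp$ and maps $E$ onto $E$, with Jacobian at least $4ab^2$.

Write the points of $\R^n$ as $z=(z_1,z_2,z_3,z_4)\in\mathbb C^3\times\R^{n-6}$. The formulas
\[
 \vp=\frac{\arg z_1}{2\pi}\,,\qquad y=z_2\,,\qquad\xi=(|z_1|-1,\;z_3-z_1,\;z_4)
\]
identify $M$ with a solid torus in $\R^n$.

\begin{prop}\label{prop:open}
There are a closed ball $\mathcal B\subset\R^n$ and a nonempty set $\mU$ of $C^2$ maps $F\colon\W\times\R^n\to\R^n$, open for the $C^2$ norm on $\W\times\mathcal B$, with the following property. For all $F\in\mU$ and $\alpha\in[0,1]^k$, the maps $G_\theta=v(1;(0,\theta),\cdot)$ are defined on $M$ and satisfy \ref{g1}--\ref{g5}.
\end{prop}
\begin{proof}
Choose smooth maps $\Psi_1(z_1,z_2)$ and $\Psi_2(\theta,z_1)$ which equal $b(\vp)P(y)$ and $e^{2\pi i(\theta_1+h(\vp))}$, respectively, for $|z_1|\ge1/4$. Consider four vector fields, each of which moves only the coordinates shown:
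\begin{align*}
 V_1&\colon\ \dot z_3=\Psi_1-z_3\,,& V_2&\colon\ \dot z_2=z_3-z_2\,,\\
 V_3&\colon\ \dot z_3=\Psi_2-z_3\,,& V_4&\colon\ \dot z_1=z_3-z_1\,,\quad\dot z_4=-z_4\,.
\end{align*}
For $K>4$, take smooth functions $\kappa_j\ge0$ on $\T$ with integral $1$ and support in $((j-1)/K,\,j/K)$, and put $F_K=K\sum_{j=1}^4\kappa_j(s)V_j$.

The four fields act one after another, and in each stage the moving coordinates solve a linear equation. Such a coordinate is replaced by $e^{-K}$ times its old value, plus the integral of its target against a positive measure of mass $1-e^{-K}$ carried by $[0,4/K]$. The target depends on time only in the third stage, through $\theta+t\alpha$. So, as $K\to\infty$, the time-one map converges to $z\mapsto(\Psi_2,\Psi_1,\Psi_2,0)$, which is $G^0$. The convergence is in $C^2(\T^k\times M)$ and is uniform in $\alpha$. Fix a large $K$, take a ball whose interior contains the solutions from $M$ for $t\in[0,1]$, and let $\mU$ be a small neighborhood of $F_K$.
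\end{proof}

From now on, $F\in\mU$ and $\alpha$ is nonresonant. The map $\Pi(\theta,p)=(\theta+\alpha,G_\theta(p))$ is a $C^2$ diffeomorphism onto its image, and we write $\Pi^j(\theta,p)=(\theta+j\alpha,G_\theta^j(p))$. By \ref{g1},
\[
 A=\bigcap_{j\ge0}\Pi^j(\T^k\times M)
\]
is a local attractor of $\Pi$. The flow orbits through $\{0\}\times A$ form a local attractor $\mA$ of \eqref{eq:2fam}. For $\w=(0,\theta){\cdot}s$, the fiber $\mA_\w$ is the image of $A_\theta$ under the diffeomorphism $v(s;(0,\theta),\cdot)$. Hence it suffices to study the fibers $A_\theta$.

\subsection{Order and distortion}
Put $e=(1,0)\in\R\times\R^{n-1}$ and
\[
 \mC=\{u\mid |u^w|\le u^\vp\}\,,\qquad\mC'=\{u\mid |u^w|\le u^\vp/2\}\,.
\]
We write $u\le u'$ if $u'-u\in\mC$, both for vectors and for points of the covering space $\R\times D$. By \ref{g2},
\begin{equation}\label{eq:3cone}
 DG_\theta(p)\,u\in\mC'\quad\text{and}\quad
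 0.99\,a\,u^\vp\le(DG_\theta(p)\,u)^\vp\le1.01\,a\,u^\vp\qquad\text{for }u\in\mC\,.
\end{equation}
So the lift of $G_\theta$ preserves the order. It commutes with the translation by $e$, and it increases by $e$ when $\theta_1$ increases by $1$. By \ref{g3}, $\partial_{\theta_1}G\in\mC'$.

Two points of $M$ are {\em ordered\/} if $|w-w'|\le\langle\vp-\vp'\rangle$. Equivalently, they have lifts with $p\le p'\le p+e$.

\begin{lema}\label{lema:pairs}
Let $q,q'$ be the images of $p,p'\in M$ under $G_\theta$, and put $\bar a=\sqrt{a(\vp)a(\vp')}$.
\begin{itemize}
\item[\rm(i)] If $p,p'$ are ordered, then so are $q,q'$, and $d(q,q')\ge\bar a\,d(p,p')/2$.
\item[\rm(ii)] If $p,p'$ are not ordered, then the $w$-coordinates of $q,q'$ differ by at most $a(\vp)\,|w-w'|/50$.
\item[\rm(iii)] In both cases, $d(q,q')\le2\,\bar a\,d(p,p')$.
\end{itemize}
\end{lema}
\begin{proof}
Let $p\le p'\le p+e$. Then $q\le q'\le q+e$. Integrate \eqref{eq:3cone} along the segments $[p,p']$ and $[p',p+e]$. The two angular gaps between $q$ and $q'$ equal those between $h(\vp)$ and $h(\vp')$, up to factors in $[0.99,1.01]$. Now \eqref{eq:3sin} and $2\langle t\rangle\le|\sin\pi t|\le\pi\langle t\rangle$ give (i), and (iii) in this case.

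If the points are not ordered, then $\langle\vp-\vp'\rangle<|w-w'|<\Lambda^{-2}$. So $a$ varies by a factor of at most $e^{\pi/\Lambda}$ on the short segment joining them. Integrating \ref{g2} along it gives (ii) and (iii).
\end{proof}

A matrix is {\em admissible\/} if it is an average of matrices $DG_\theta(p)$. For a product $Q=Q_{t-1}\cdots Q_0$ of admissible matrices, put $\Delta(Q)=(Qe)^\vp$.

\begin{lema}\label{lema:dist}
Let $Q$ and $\tilde Q$ be two such products of the same length. Then
\begin{itemize}
\item[\rm(i)] $\Delta(Q)\le\|Q\|\le2\Delta(Q)$;
\item[\rm(ii)] $\frac12u^\vp\Delta(Q)\le(Qu)^\vp\le\frac32u^\vp\Delta(Q)$ for $u\in\mC'$;
\item[\rm(iii)] $|\log\Delta(\tilde Q)-\log\Delta(Q)|\le8\Lambda\sum_j\|\tilde Q_j-Q_j\|$.
\end{itemize}
\end{lema}
\begin{proof}
Admissible matrices preserve the order and map $\mC$ into $\mC'$. If $\|u\|\le1$, then $-2e\le u\le2e$. Also, $-u'\le u\le u'$ implies $\|u\|\le(u')^\vp$. This gives (i). For $u\in\mC'$ we have $\frac12u^\vp e\le u\le\frac32u^\vp e$, which gives (ii).

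Let $\eta_j=\|\tilde Q_j-Q_j\|$ and $u\in\mC'$. Then $(\tilde Q_j-Q_j)u\le2\eta_ju^\vp e$ and $Q_ju\ge u^\vp e/(4\Lambda)$. So $\tilde Q_ju\le(1+8\Lambda\eta_j)\,Q_ju$. By induction, $\tilde Qe\le\prod_j(1+8\Lambda\eta_j)\,Qe$, and (iii) follows by symmetry.
\end{proof}

An orbit can pass from the contracting part of the circle to the expanding part only over the small set
\[
 B=\{\theta\in\T^k\mid\langle\theta_1-1/2\rangle\le2\Lambda^{-1/4}\}\,.
\]
\begin{lema}\label{lema:B}
If $G_\theta(\vp,w)=(\vp',w')$, $a(\vp)\le\Lambda^{1/2}$ and $a(\vp')\ge\Lambda^{-1/2}$, then $\theta\in B$.
\end{lema}
\begin{proof}
By \eqref{eq:3cos}, $|\cos\pi h(\vp)|$ and $|\sin\pi\vp'|$ are at most $\Lambda^{-1/4}$. So $\langle h(\vp)-1/2\rangle$ and $\langle\vp'\rangle$ are at most $\Lambda^{-1/4}/2$, and \ref{g1} gives the result.
\end{proof}

\section{The shape of the local attractor}\label{sec:4}
We measure the {\em thickness\/} of a nonempty compact set $Z\subset M$ by
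\[
 \thi(Z)=\max_{p,p'\in Z}\big(|w-w'|-\langle\vp-\vp'\rangle\big)\ge0\,.
\]
It vanishes exactly when $Z$ lies in a $1$-Lipschitz graph over a subset of $\T$, and
\begin{equation}\label{eq:4th}
 \thi(Z')\le\thi(Z)+4\dist(Z',Z)\,.
\end{equation}
In particular, $\theta\mapsto\thi(A_\theta)$ is upper semicontinuous. We show that it vanishes on a residual set and is positive almost everywhere.

\subsection{Thin fibers}
\begin{prop}\label{prop:thin}
The set $\Theta_0=\{\theta\mid\thi(A_\theta)=0\}$ is residual and invariant, and it is the set of continuity points of $\theta\mapsto A_\theta$. For $\theta\in\Theta_0$, the fiber $A_\theta$ is the graph of a Lipschitz map $\T\to D$.
\end{prop}
\begin{proof}
The sets $\{\theta\mid\thi(A_\theta)<\eta\}$ are open. Suppose that one of them is not dense. By minimality, there is $N$ such that every $\theta$ reaches its complement in at most $N$ steps. By Lemma \ref{lema:pairs}(i), the preimage of a pair which is not ordered is not ordered either. So Lemma \ref{lema:pairs}(ii) shows that every fiber of $A$ contains such a pair with $|w-w'|\ge c:=\eta\Lambda^{-N}$. The same lemma shows that the backward orbit $(\vp_{-j},w_{-j})$ of either point satisfies
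\begin{equation}\label{eq:4pliss}
 \prod_{j=1}^{l}a(\vp_{-j})\ge c\cdot50^{\,l}\qquad\text{for all }l\ge0\,.
\end{equation}
Thus the compact set $Z$ of points of $A$ satisfying \eqref{eq:4pliss} meets every fiber. The points of $Z\cup\Pi^{-1}Z$ satisfy \eqref{eq:4pliss} with $c/\Lambda$ in place of $c$.

Put $Z_l=\Pi^{-l}(Z\cup\Pi^{-1}Z)$, and take two points $p,p'$ in one of its fibers. If they are not ordered, then $\langle\vp-\vp'\rangle<\Lambda^{-2}$. If they are ordered, then applying Lemma \ref{lema:pairs}(i) $l$ times gives $1\ge25^{\,l}(c/\Lambda)\,d(p,p')$. So, for large $l$, the angles in each fiber of $Z_l$ differ by at most $\Lambda^{-2}$. Since $Z_l$ is compact, a partition of unity provides a continuous map $\chi\colon\T^k\to\T$ with
\[
 \langle\chi(\theta)-\vp\rangle\le2\Lambda^{-2}\qquad\text{for all }(\theta,\vp,w)\in Z_l\,.
\]
Every fiber contains a point of $\Pi^{-l-1}Z$, and both this point and its image belong to $Z_l$. By \ref{g1} and $h'\le\Lambda$,
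\begin{equation}\label{eq:4deg}
 \big\langle\chi(\theta+\alpha)-\theta_1-h(\chi(\theta))\big\rangle<1/2\qquad\text{for all }\theta\,.
\end{equation}
So the maps $\chi(\theta+\alpha)$ and $\theta_1+h(\chi(\theta))$ are homotopic. Their degrees in $\theta_1$ differ by one, a contradiction. Hence $\Theta_0$ is residual.

By \eqref{eq:3cone}, $G^j_{\theta-j\alpha}(\T\times\{0\})$ is a $1/2$-Lipschitz graph over $\T$. Passing to a limit, we see that every $A_\theta$ contains such a graph. If $\theta\in\Theta_0$, then $A_\theta$ equals this graph. Any Hausdorff limit of fibers $A_{\theta'}$ as $\theta'\to\theta$ lies in $A_\theta$ and projects onto $\T$, so it equals $A_\theta$. Conversely, a continuity point belongs to $\Theta_0$, by \eqref{eq:4th} and the density of $\Theta_0$. Finally, the set of continuity points is invariant.
\end{proof}

\subsection{Passages from contraction to expansion}
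Let $p_j=(\vp_j,w_j)=G_\theta^j(p_0)$, $0\le j\le N$, be an orbit segment, and let $0\ne u\in\mC'$. Its {\em height function\/} is
\[
 S(j)=\log\big(DG^j_\theta(p_0)\,u\big)^\vp,
\]
interpolated linearly on $[0,N]$. By \eqref{eq:3cone},
\begin{equation}\label{eq:4inc}
 |S(j+1)-S(j)-\log a(\vp_j)|\le0.02\,.
\end{equation}
A {\em well at level $c$\/} is a connected component of $\{S<c\}$ which contains neither $0$ nor $N$. Its {\em bottom\/} is the first time $j$ at which $S$ attains its minimum on it, and its {\em depth\/} is $c-S(j)$. The bottom is an integer, and it determines the well together with the depth.

If two different wells overlap, then the one at the lower level is contained in the other and has smaller depth. So {\em wells of equal depth are disjoint}. Let $\mathfrak n(\rho)$ be the number of wells of depth $\rho$, and put
\[
 \mW_r=\int_r^\infty\mathfrak n(\rho)\,d\rho\,.
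\]
\begin{lema}\label{lema:cross}
If the intervals $[j_i,j_i']\subset[0,N]$ have disjoint interiors and $r\ge0$, then
\begin{align}
 \sum_i\big(S(j_i')-S(j_i)-r\big)^+&\le\mW_r+\max S-S(0)\,,\label{eq:4up}\\
 \sum_i\big(S(j_i)-S(j_i')-r\big)^+&\le\mW_r+\max S-S(N)\,.\label{eq:4down}
\end{align}
\end{lema}
\begin{proof}
For each fixed bottom, the level and the depth differ by a constant. So $\mW_r$ is the integral over $c$ of the number of wells at level $c$ with depth greater than $r$. If $S(j_i)+r<c<S(j_i')$, then the component of $\{S<c\}$ containing $j_i$ ends inside $(j_i,j_i')$. Different indices $i$ therefore give different components. All of them are wells of depth greater than $r$, except possibly one containing $0$, which requires $S(0)<c<\max S$. Integration over $c$ gives \eqref{eq:4up}. The proof of \eqref{eq:4down} is symmetric.
\end{proof}

The next result is the main estimate. It applies to all the orbits over a given $\theta$ at once.

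\begin{prop}\label{prop:wegner}
There are numbers $\beta_r$, $r=0,1,2,\dots$, depending only on $\Lambda$ and $n$, with
\[
 |B|\le\beta_0\le C\Lambda^{-1/4}\log\Lambda\qquad\text{and}\qquad\lim_{r\to\infty}\beta_r=0\,,
\]
such that the following holds for almost every $\theta$. For each $r$, every orbit segment of length $N$ starting over $\theta$ satisfies $\mW_r\le\beta_rN+o(N)$, where $o(N)$ does not depend on the segment or on $u$.
\end{prop}
\begin{proof}
For an integer $m\ge1$, put $\ell=\ell_m=\lceil e^{m/(2n+6)}\rceil$ and $r_0=(200\Lambda^5\ell)^{-1}$. Choose an $r_0$-dense subset $\mathcal N_m$ of $M$ with at most $(C\Lambda^5\ell)^n$ points. Let $E_m$ be the set of $\theta$ for which
\begin{equation}\label{eq:4Em}
 \big(\partial_{\theta_1}G^{s+t}_{\theta-s\alpha}(q)\big)^\vp\ge e^m/10
\end{equation}
for some $q\in\mathcal N_m$ and some integers $s,t\in[1,\ell]$. The left side is positive, by \ref{g3} and \eqref{eq:3cone}. Its integral over $\theta_1\in[0,1]$ is exactly $s+t$. So Markov's inequality gives
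\begin{equation}\label{eq:4meas}
 |E_m|\le(C\Lambda^5\ell)^n\cdot\ell^2\cdot20\,\ell\,e^{-m}\le C\Lambda^{5n}e^{-m/2}.
\end{equation}

We claim that {\em the bottom of a well of depth at least $m$ and length at most $\ell$ lies over $E_m$}. Shift the time so that the bottom is at $0$, over $\theta$. Round the endpoints of the well outward to integers $-s$ and $t$. Then $1\le s,t\le\ell$, and
\[
 S(j)\le S(-s)\quad\text{for }-s\le j<t\,,\qquad S(t)-S(0)\ge m\,.
\]
By Lemma \ref{lema:dist}(ii), the products of derivatives along $(p_j)$ have $\Delta\le2$ from time $-s$ to any time $j<t$. From time $0$ to time $t$ they have $\Delta\ge\frac23e^m$.

Take $q\in\mathcal N_m$ within $r_0$ of $p_{-s}$, and let $(q_j)$ be its orbit with $q_{-s}=q$. We check by induction that $\|q_j-p_j\|\le12r_0$ for $-s\le j<t$. The difference $q_j-p_j$ is the image of $q-p_{-s}$ under a product of admissible matrices, namely the averages of $DG$ over the segments $[p_i,q_i]$ with $i<j$. By \ref{g4} and Lemma \ref{lema:dist}(i) and (iii),
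\[
 \|q_j-p_j\|\le2\cdot2\,\exp\big(8\Lambda\cdot\Lambda^4\cdot2\ell\cdot12r_0\big)\,r_0\le12r_0\,.
\]
The same comparison shows that the product of the derivatives along $(q_j)$ from time $0$ to time $t$ has $\Delta\ge\frac23e^{m-1}$. Since $s\ge1$, we have $\partial_{\theta_1}q_0\ge0.49\,e$ in the order of $\mC$, where $e=(1,0)$. The contributions of the later steps to $\partial_{\theta_1}q_t$ lie in $\mC$. So \eqref{eq:4Em} holds, which proves the claim.

Now consider a segment over $\theta$, and put $m_0=\lceil20n\log\Lambda\rceil$. Recall that wells of equal depth are disjoint. For $\rho\in[m,m+1)$ with $m\ge m_0$, the claim gives
\[
 \mathfrak n(\rho)\le N/\ell_m+\#\{j\le N\mid\theta+j\alpha\in E_m\}\,.
\]
At any bottom $j$ we have $S(j-1)>S(j)\le S(j+1)$. So \eqref{eq:4inc} and Lemma \ref{lema:B} give $\theta+(j-1)\alpha\in B$. Thus $\mathfrak n(\rho)\le\#\{j\le N\mid\theta+j\alpha\in B\}$ for every $\rho$, and we use this for $\rho<m_0$.

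Integrating over $\rho>r$, we bound $\mW_r$ by $N\sum_{m\ge\max(r,m_0)}1/\ell_m$ plus a Birkhoff sum of the integrable function
\[
 (m_0-r)^+\,\mathbf 1_B+\sum_{m\ge\max(r,m_0)}\mathbf 1_{E_m}\,.
\]
By \eqref{eq:4meas} and the ergodic theorem, the assertion holds with
\[
 \beta_r=(m_0-r)^+|B|+\sum_{m\ge\max(r,m_0)}\big(C\Lambda^{5n}e^{-m/2}+1/\ell_m\big)\,.
\]
The series is at most $C/\Lambda$, and $|B|=4\Lambda^{-1/4}$.
\end{proof}

We call $\theta$ {\em typical\/} if it satisfies Proposition \ref{prop:wegner} and its orbit visits $B$ with frequency $|B|$.

\begin{coro}\label{coro:freq}
Let $\theta$ be typical, and consider orbit segments starting over $\theta$ whose lengths $N$ tend to infinity.
\begin{itemize}
\item[\rm(i)] If $\max S-S(N)=o(N)$, then $\#\{j\le N\mid a(\vp_j)\le\Lambda^{1/2}\}\le2\beta_0N+o(N)$.
\item[\rm(ii)] If $\max S-S(0)=o(N)$, then $\#\{j\le N\mid a(\vp_j)\ge\Lambda^{-1/2}\}\le2\beta_0N+o(N)$.
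\end{itemize}
\end{coro}
\begin{proof}
If $a(\vp_j)\le\Lambda^{1/2}$, then by Lemma \ref{lema:B} either $\theta+j\alpha\in B$ or $a(\vp_{j+1})<\Lambda^{-1/2}$. In the second case $S$ drops by more than $1$ in the next step. By \eqref{eq:4down} with $r=0$, there are at most $\beta_0N+o(N)$ such drops. This proves (i).

If $a(\vp_j)\ge\Lambda^{-1/2}$, then either $\theta+(j-1)\alpha\in B$ or $S$ rose by more than $1$ in the previous step. So (ii) follows from \eqref{eq:4up}.
\end{proof}

\subsection{Thick fibers}
An {\em $\eta$-chain over $\theta$ of length $t$\/} is a sequence $p_0,\dots,p_t$ in $M$ with $d(p_{j+1},G_{\theta+j\alpha}(p_j))\le\eta$ for all $j<t$. Since the base map is a rotation, every orbit segment over $\theta'$ is an $O(|\theta'-\theta|)$-chain over $\theta$, whatever its length. The constants in $O(\cdot)$ may depend on $F$.

Let $K(\theta,p)$ be the closed set of limits of the points $(\theta+t\alpha,p_t)$, where $p_t$ is the endpoint of an $\eta$-chain over $\theta$ starting at $p$, as $\eta\to0$ and $t\to\infty$. For an ergodic measure $\nu$ of $\Pi$, let $\lambda_1\ge\dots\ge\lambda_n$ be the Lyapunov exponents of $DG$. By Lemma \ref{lema:dist}(i) and \eqref{eq:3cone},
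\begin{equation}\label{eq:4top}
 \lambda_1\le\int\log a\,d\nu+0.01\,.
\end{equation}

\begin{prop}\label{prop:thick}
For every $(\theta,p)\in\T^k\times M$, there is an ergodic measure $\nu$ supported in $K(\theta,p)$ with $\lambda_2>0$. For $\nu$-almost every $(\theta^*,q)$, the fiber $A_{\theta^*}$ contains an embedded $C^1$ disc $\mathcal D$ of dimension at least $2$ with the following property. For every $\eta>0$ there is $t\ge1/\eta$ such that $|\theta+t\alpha-\theta^*|<\eta$ and each point of $\mathcal D$ is the endpoint of an $\eta$-chain over $\theta$ of length $t$ starting at $p$.
\end{prop}
\begin{proof}
{\em Step 1: chains go around the circle.} Fix a small $r>0$, and let $e_1$ be the first basis vector of $\R^k$. Consider the lifted curves
\[
 c_t(\sigma)=G^t_{\theta+\sigma e_1}(p)\,,\qquad0\le\sigma\le r\,.
\]
For $t\ge1$ their tangent vectors lie in $\mC'\setminus\{0\}$, and their points are endpoints of $O(r)$-chains over $\theta$. We show that some $c_t$ has angular extent at least $2$.

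Fix $q\in\R\times D$. The $\vp$-coordinate of $G^j_{\vartheta+re_1}(q)-G^j_\vartheta(q)$ has mean $jr$ over $\vartheta\in\T^k$. So, for a large $j$, it exceeds $10$ on a nonempty open set. Choose $i$ such that $\vartheta=\theta+i\alpha$ lies in this set, and choose an integer $l$ with $q+le\le c_i(0)\le q+(l+3)e$. Since $c_i(0)\le c_i(r)$, monotonicity gives
\[
 c_{i+j}(r)\ge G^j_{\vartheta+re_1}(q)+le\,,\qquad c_{i+j}(0)\le G^j_\vartheta(q)+(l+3)e\,.
\]
Hence $c_{i+j}$ has angular extent at least $7$.

{\em Step 2: orbits which expand most of the time.} Take a piece $\gamma$ of $c_{i+j}$ with angular extent exactly $2$. Iterate it over a typical $\theta'$ within $r$ of $\theta+(i+j)\alpha$. Its endpoints satisfy $q+e\le q'\le q+3e$, and this relation persists. So all its images have angular extent in $[1,3]$.

Given $N$, define height functions by using the tangent vectors of $\gamma$, and parametrize $\gamma$ by the angle $\vp_N$ of its $N$th image. Then $\int\exp(S(t)-S(N))\,d\vp_N\le3$ for each integer $t\le N$. Summing over $t$, we find a point of $\gamma$ with
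\[
 \max S-S(N)\le\log(3N+3)\,.
\]
By Corollary \ref{coro:freq}(i), any limit $\nu_r$ of the empirical measures of these segments satisfies
\begin{equation}\label{eq:4plus}
 \nu_r\{a<\Lambda^{1/2}\}\le2\beta_0\,.
\end{equation}
This measure is invariant. Each point of its support is within $O(r)$ of endpoints of arbitrarily long $O(r)$-chains over $\theta$ starting at $p$. So any limit of $\nu_r$ as $r\to0$ is supported in $K(\theta,p)$. It satisfies \eqref{eq:4plus}, since the set involved is open. So does one of its ergodic components $\nu$.

{\em Step 3: two positive exponents.} We have $b\ge\Lambda^{-2}$ everywhere, and $\log b\ge-20000\,\Lambda^{-1/2}$ where $a\ge\Lambda^{1/2}$. Since $\Lambda$ is large,
\[
 \int\log b\,d\nu\ge-20000\,\Lambda^{-1/2}-4\beta_0\log\Lambda\ge-0.1\,.
\]
By \ref{g5}, $\lambda_1+\lambda_2+\lambda_3\ge\int\log(3ab^2)\,d\nu$. Together with \eqref{eq:4top}, this gives $\lambda_2+\lambda_3\ge\log3-0.21>0$. So $\lambda_2>0$.

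{\em Step 4: the disc.} The exponents of $\Pi$ are the $\lambda_i$ together with $k$ zeros. Let $\mathcal D$ be the Pesin unstable disc of a $\nu$-typical point $(\theta^*,q)$. It lies in a single fiber, because the base map is an isometry. It lies in $A$, because its backward orbits converge to $A$.

Given $\eta$, choose $N$ such that $\Pi^{-N}\mathcal D$ is within $\eta$ of the point $\Pi^{-N}(\theta^*,q)\in K(\theta,p)$. Take a long $\eta$-chain ending within $\eta$ of that point. Replace its endpoint by any point of $\Pi^{-N}\mathcal D$, and continue along the orbit of this point for $N$ steps. We obtain $O(\eta)$-chains of a common length which reach all the points of $\mathcal D$.
\end{proof}

Let $\Wc$ be the set of continuity points of $\w\mapsto\mA_\w$. We can now state the main result.

\begin{teor}\label{teor:shape}
For every $F$ in the open set $\mU$ and every nonresonant $\alpha$, the local attractor $\mA$ of \eqref{eq:2fam} has the following properties.
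\begin{itemize}
\item[\rm(i)] The set $\Wc$ is residual, and $\mA_\w$ is a Lipschitz simple closed curve for every $\w\in\Wc$.
\item[\rm(ii)] For almost every $\w$, the fiber $\mA_\w$ contains an embedded two-dimensional disc. In particular, $\Wc$ has measure zero.
\item[\rm(iii)] The fiber map of every local attractor contained in $\mA$ is discontinuous at almost every point.
\end{itemize}
\end{teor}
\begin{proof}
Assertion (i) is Proposition \ref{prop:thin}, transported by the flow. Let $\mA'\subseteq\mA$ be a local attractor, possibly $\mA$ itself. Let $A'\subseteq A$ be the corresponding local attractor of $\Pi$, and apply Proposition \ref{prop:thick} to a point of $A'$. By chain stability, the discs $\mathcal D$ lie in $A'$. The measure $\nu$ projects onto Lebesgue measure, by unique ergodicity. So $A'_\theta$ contains a disc of dimension at least $2$ for almost every $\theta$. This proves (ii).

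Such a disc cannot lie in a Lipschitz graph over $\T$, so $\thi(A'_\theta)>0$ almost everywhere. On the other hand, $\thi(A'_\theta)=0$ on the dense set $\Theta_0$. Now \eqref{eq:4th} gives (iii).
\end{proof}

\section{Tracking and averaging}\label{sec:5}
The assumptions are still those of Theorem \ref{teor:shape}.

\subsection{Inflation cannot be removed}
The family $(\mA_{\wt})$ is always a local pullback attractor \cite[Proposition 4.6]{NOR}. The first part of the next theorem shows that generically it is not even stable forward in time.

\begin{teor}\label{teor:fail}
\begin{itemize}
\item[\rm(i)] There is $\delta>0$ such that, for all $\w$ in a residual set and every neighborhood $V$ of $\mA_\w$ in $\R^n$, there are $x_j\in V$ and $t_j\to\infty$ with
\[
 \dist\big(v(t_j;\w,x_j),\,\mA_{\wt_j}\big)\ge\delta\,.
\]
\item[\rm(ii)] For every $(\w,\hat x)$ in the basin of $\mA$ with $\w\in\Wc$, there is a continuous $g\colon[0,\infty)\to\R^n$ with $\lim_{\tau\to\infty}g(\tau)=0$ for which \eqref{eq:2track} is false.
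\end{itemize}
\end{teor}
\begin{proof}
We use the following consequence of \eqref{eq:4th}. If $\theta\in\Theta_0$ and $\thi\{p,p'\}\ge\delta_0$, then one of the two points is at distance at least $\delta_0/4$ from $A_\theta$. Recall also that $d$ is equivalent to the Euclidean distance on $M$.

(i) Choose $\delta_0>0$ such that $\thi(A_\theta)>\delta_0$ on a set of positive measure. Let $V^i$, $i\ge1$, be a basis of open neighborhoods of $A$ in $\T^k\times M$. Let $O_{i,j}$ be the set of $\theta$ for which there are $t\ge j$ and $p,p'\in V^i_\theta$ with $\thi\{G^t_\theta(p),G^t_\theta(p')\}>\delta_0$. This set is open. It has full measure by ergodicity, because $G_\theta^t(A_\theta)=A_{\theta+t\alpha}$. Hence $\Theta_0\cap\bigcap_{i,j}O_{i,j}$ is residual.

Every neighborhood of $A_\theta$ contains some $V^i_\theta$, and $\Theta_0$ is invariant. So the assertion holds for $\w=(0,\theta){\cdot}s$ with $\theta$ in this residual set and $s\in[0,1)$.

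(ii) Choose $t_0>0$ with $\wt_0=(0,\theta)$ and $p=v(t_0;\w,\hat x)\in\operatorname{int}M$. Then $\theta\in\Theta_0$. Let $\mathcal D$ be a disc given by Proposition \ref{prop:thick} for $(\theta,p)$, and put $\delta_0=\thi(\mathcal D)>0$. For each $j$ there is a $(1/j)$-chain over $\theta$ starting at $p$, of some length $N_j\ge j$, whose endpoint is at distance at least $\delta_0/4$ from $A_{\theta+N_j\alpha}$.

For small $\eta$, an $\eta$-chain is realized by a continuous additive control of size $O(\eta)$ which vanishes at the integer times. Indeed, on each unit interval let $z$ be the solution leaving one point of the chain, and let $\tilde z$ be the solution arriving at the next. Take a smooth function $\kappa$ equal to $0$ near the left end and to $1$ near the right end. The curve $(1-\kappa)z+\kappa\tilde z$ solves \eqref{eq:2fam} up to such a control.

We construct $g$ inductively, starting from a large index $j$. Suppose that it is defined on $[0,\tau_j]$, with $g(\tau_j)=0$. Choose $\ep_j<\min(1/j,\,t_0/\tau_j)$, and set $g=0$ on $[\tau_j,t_0/\ep_j]$. Then
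\[
 \int_0^{t_0}|g(t/\ep_j)|\,dt=\ep_j\int_0^{\tau_j}|g(\tau)|\,d\tau\,.
\]
So, if $\ep_j$ is small enough, $x_{\ep_j}(t_0)$ lies in $M$ and within $1/j$ of $p$. Replacing $p$ by this point in the $j$th chain gives an $O(1/j)$-chain. Put $t_j=t_0+N_j$ and $\tau_{j+1}=t_j/\ep_j$. Define $g$ on $[t_0/\ep_j,\tau_{j+1}]$ so that $g(t/\ep_j)$ is a control realizing this chain. Then $g(\tau)\to0$, $\ep_j\to0$ and $t_j\to\infty$, while $\dist(x_{\ep_j}(t_j),\mA_{\wt_j})$ stays bounded away from zero.
\end{proof}

\subsection{A robust strange nonchaotic attractor}
The thick part of $\mA$ comes from orbits which expand most of the time. Lebesgue-typical solutions behave in the opposite way.

\begin{teor}\label{teor:sna}
There is a measurable map $\ms\colon\W\to\R^n$, whose graph is contained in $\mA$ and is invariant almost everywhere, with the following properties.
\begin{itemize}
\item[\rm(i)] The Lyapunov exponents of \eqref{eq:2fam} along $\ms$ are all negative.
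\item[\rm(ii)] For almost every $(\w,x)$ in the basin of $\mA$, the difference $v(t;\w,x)-\ms(\wt)$ tends to zero exponentially.
\item[\rm(iii)] The map $\ms$ does not coincide almost everywhere with a continuous map.
\item[\rm(iv)] The measure carried by the graph of $\theta\mapsto\ms(0,\theta)$ is the only invariant probability measure of $\Pi$ with $\lambda_1\le0$ almost everywhere.
\end{itemize}
\end{teor}
\begin{proof}
It suffices to work with $\Pi$, and we write $\ms(\theta)$ for $\ms(0,\theta)$. Take $u=e$ in the height functions. For each $\theta$, $w$ and $t$ we have $\int_\T\exp S(t)\,d\vp_0=1$. So $\sum_tt^{-2}\exp S(t)$ is finite for almost every $\vp_0$. Hence almost every orbit satisfies
\begin{equation}\label{eq:5sub}
 \max_{[0,N]}S-S(0)=o(N)\,.
\end{equation}
By Corollary \ref{coro:freq}(ii), any orbit over a typical $\theta$ satisfying \eqref{eq:5sub} has
\begin{equation}\label{eq:5minus}
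 \limsup_{N\to\infty}\frac1N\sum_{j<N}\log a(\vp_j)\le-\frac13\log\Lambda\,.
\end{equation}
By Lemma \ref{lema:pairs}(iii), any two orbits over the same $\theta$ which satisfy \eqref{eq:5minus} approach each other exponentially.

Take a limit of the empirical measures of one such orbit, and then an ergodic component $\nu$ with $\int\log a\,d\nu\le-\frac13\log\Lambda$. By \eqref{eq:4top}, its exponents are negative. Let $\nu_\theta$ be its conditional measures on the fibers. The measure $\int\nu_\theta\otimes\nu_\theta\,d\theta$ is invariant for the dynamics of pairs, and the distance tends to zero along almost every orbit of pairs. So this measure is carried by the diagonal, and $\nu_\theta$ is a point mass at some $\ms(\theta)$. Almost every orbit on this graph satisfies \eqref{eq:5minus}. This proves (i) and (ii).

A continuous version of $\ms$ would be invariant everywhere. Its angular coordinate would then satisfy \eqref{eq:4deg}, which is impossible. This proves (iii).

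Finally, suppose that $\lambda_1\le0$ almost everywhere for an invariant measure. Then almost all its orbits satisfy \eqref{eq:5sub} and lie over typical points. So $d(p,\ms(\theta))$ tends to zero along them. By invariance, this function vanishes almost everywhere, which proves (iv).
\end{proof}

\subsection{Averaging in the mean}
Let $g\colon\R\to\R^n$ be almost periodic with mean zero, and let $\W_g$ be its hull, endowed with Haar measure. Given $(\psi,\theta,\hat x)\in\W_g\times\T^k\times M$, put $\w=(0,\theta)$. Let $z$ and $x_\ep$ be the solutions of \eqref{eq:2fam} and of
\[
 \frac{dx}{dt}=F(\wt,x)+\psi(t/\ep)
\]
with initial value $\hat x$.

\begin{teor}\label{teor:mean}
There is a function $\kappa(\ep)$ with $\lim_{\ep\to0^+}\kappa(\ep)=0$ such that, for all small $\ep$ outside a countable set and almost every $(\psi,\theta,\hat x)$,
\[
 \limsup_{T\to\infty}\frac1T\int_0^T|x_\ep(t)-z(t)|\,dt\le\kappa(\ep)\,.
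\]
\end{teor}
\begin{proof}
The function $\Gamma(t)=\int_0^t\psi(s/\ep)\,ds$ tends to $0$ with $\ep$, uniformly in $t\in[0,1]$ and in $\psi$. The difference $y=x-\Gamma$ solves $dy/dt=F(\wt,y+\Gamma(t))$. So the time-one maps $G^\ep_{\theta,\psi}$ converge to $G_\theta$ in $C^2(\T^k\times M)$, uniformly in $\psi$. For small $\ep$ they satisfy \ref{g1}--\ref{g4}.

Their base map is $(\theta,\psi)\mapsto(\theta+\alpha,\psi(\cdot+1/\ep))$. This rotation is ergodic unless $\mu/\ep\in2\pi(\mathbb Z+\mathbb Z^k\cdot\alpha)$ for some $\mu\ne0$ in the frequency module of $g$. We exclude these countably many $\ep$. The proof of Proposition \ref{prop:wegner} uses the base only through an integration in $\theta_1$ and the ergodic theorem. It therefore applies to $G^\ep$, with the same numbers $\beta_r$. The proof of \eqref{eq:5sub} applies as well.

Put $p_j=z(j)$ and $p_j'=x_\ep(j)$. Apply \eqref{eq:4up} to the blocks of length $J$ starting in each residue class modulo $J$. For almost every $(\psi,\theta,\hat x)$, the height functions of both orbits satisfy
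\begin{equation}\label{eq:5tail}
 \limsup_{N\to\infty}\frac1N\sum_{j<N}\big(S(j+J)-S(j)-r\big)^+\le J\beta_r
 \quad\text{for all integers $J\ge1$, $r\ge0$}\,.
\end{equation}
On $[j,j+1]$, the distance $|x_\ep-z|$ is bounded by a constant times $d(p_j,p_j')$ plus a term tending to $0$ with $\ep$. So it suffices to prove that $\limsup_N\frac1N\sum_{j<N}d(p_j,p_j')$ tends to $0$ with $\ep$, uniformly over the data satisfying \eqref{eq:5tail}.

Suppose that this fails along a sequence $\ep_i\to0$. Take limits of the empirical measures of $(\theta+j\alpha,p_j,p_j')$, first in $N$ and then in $i$. We obtain a probability measure on $\T^k\times M\times M$ with $\int d(p,p')>0$, whose two marginals on $\T^k\times M$ are $\Pi$-invariant. Let $\nu$ be either of them. By \eqref{eq:5tail}, Lemma \ref{lema:dist}(ii) and the $C^1$ convergence of $G^\ep$,
\[
 \int\big(\log\Delta(DG_\theta^J(p))-r-1\big)^+\,d\nu\le J\beta_r\,.
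\]
Divide by $J$ and let $J\to\infty$. By Lemma \ref{lema:dist}(i), we get $\int\lambda_1^+\,d\nu\le\beta_r$ for all $r$. So $\lambda_1\le0$ almost everywhere. By Theorem \ref{teor:sna}(iv), both marginals are carried by the graph of $\ms$. Hence $p=p'$ almost everywhere, a contradiction.
\end{proof}

\section{Scope of the results}\label{sec:6}
\begin{nota}
The set $\mU$ is defined by a $C^2$ condition on a compact set. So it contains vector fields which are polynomial in $z$ and trigonometric polynomials in $\w$, and it also contains dissipative ones. It has nonempty interior in the $C^r$ topology for every $r\ge2$. On all of $\mU$, the continuity hypothesis of \cite[Theorem 4.2(ii)]{NOR} and the full-measure hypothesis of \cite[Proposition 4.3(ii)]{NOR} fail for $\mA$ and for every local attractor inside it. In these topologies, therefore, neither property is dense.
\end{nota}

\begin{nota}
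Proposition \ref{prop:thin} uses only \ref{g1} and \ref{g2}. Proposition \ref{prop:wegner} also needs the monotone dependence on $\theta_1$ given by \ref{g3}, which perturbations that are merely continuous in $\w$ can destroy. The scalar genericity statement of \cite[Remark 5.5]{NOR} refers to that weaker topology, and our results do not contradict it. We do not know whether continuity of the fibers is generic in higher dimensions for that topology.
\end{nota}

\begin{nota}
The bound $n\ge6$ comes from the realization in Proposition \ref{prop:open}, and we do not claim that it is optimal. The results concern local attractors, as in \cite{NOR}. A global attractor containing $\mA$ also contains orbits arriving from outside $M$, and we make no assertion about its fibers. Finally, the forcing in Theorem \ref{teor:fail}(ii) satisfies the hypotheses of \cite{NOR} but is not recurrent. We have not proved that a periodic forcing has the same effect.
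\end{nota}

\begin{thebibliography}{99}
\bibitem{AK} A.~Avila and R.~Krikorian, {\em Monotonic cocycles}, Invent. Math. 202 (2015), 271--331.
\bibitem{Bj} K.~Bjerkl\"ov, {\em Positive Lyapunov exponent and minimality for a class of one-dimensional quasi-periodic Schr\"odinger equations}, Ergodic Theory Dynam. Systems 25 (2005), 1015--1045.
\bibitem{CNO} J.~Campos, C.~N\'u\~nez and R.~Obaya, {\em Uniform stability and chaotic dynamics in nonhomogeneous linear dissipative scalar ordinary differential equations}, J. Differential Equations 361 (2023), 248--287.
\bibitem{CLOS} T.~Caraballo, J.~A.~Langa, R.~Obaya and A.~M.~Sanz, {\em Global and cocycle attractors for non-autonomous reaction-diffusion equations. The case of null upper Lyapunov exponent}, J. Differential Equations 265 (2018), 3914--3951.
\bibitem{Co} C.~Conley, {\em Isolated invariant sets and the Morse index}, CBMS Regional Conf. Ser. in Math. 38, AMS, 1978.
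\bibitem{Fu} G.~Fuhrmann, {\em Non-smooth saddle-node bifurcations I: existence of an SNA}, Ergodic Theory Dynam. Systems 36 (2016), 1130--1155.
\bibitem{GOPY} C.~Grebogi, E.~Ott, S.~Pelikan and J.~A.~Yorke, {\em Strange attractors that are not chaotic}, Phys. D 13 (1984), 261--268.
\bibitem{He} M.~R.~Herman, {\em Une m\'ethode pour minorer les exposants de Lyapounov et quelques exemples montrant le caract\`ere local d'un th\'eor\`eme d'Arnold et de Moser sur le tore de dimension 2}, Comment. Math. Helv. 58 (1983), 453--502.
\bibitem{HO} B.~R.~Hunt and E.~Ott, {\em Fractal properties of robust strange nonchaotic attractors}, Phys. Rev. Lett. 87 (2001), 254101.
\bibitem{Ja} T.~J\"ager, {\em Strange non-chaotic attractors in quasiperiodically forced circle maps}, Comm. Math. Phys. 289 (2009), 253--289.
\bibitem{Ke} G.~Keller, {\em A note on strange nonchaotic attractors}, Fund. Math. 151 (1996), 139--148.
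\bibitem{KR} P.~E.~Kloeden and M.~Rasmussen, {\em Nonautonomous dynamical systems}, Math. Surveys Monogr. 176, AMS, 2011.
\bibitem{Ku} Yu.~G.~Kudryashov, {\em Bony attractors}, Funct. Anal. Appl. 44 (2010), 219--222.
\bibitem{NOR} C.~N\'u\~nez, R.~Obaya and J.~Rodr\'{\i}guez, {\em Averaging and tracking of local attractors in slowly varying systems with two time scales}, arXiv:2606.20052 (2026).
\bibitem{Ra} K.~Rajasekar, {\em Synchronisation under quasi-periodic forcing of circle diffeomorphisms with two attracting and two repelling fixed points}, arXiv:2611.30217 (2026).
\bibitem{Ru} D.~Ruelle, {\em Ergodic theory of differentiable dynamical systems}, Publ. Math. Inst. Hautes \'Etudes Sci. 50 (1979), 27--58.
\bibitem{SVM} J.~A.~Sanders, F.~Verhulst and J.~Murdock, {\em Averaging methods in nonlinear dynamical systems}, Springer, 2007.
\bibitem{TS} D.~V.~Turaev and L.~P.~Shilnikov, {\em An example of a wild strange attractor}, Sb. Math. 189 (1998), 291--314.
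\bibitem{WLK} Y.~Wang, D.~Li and P.~E.~Kloeden, {\em On the asymptotical behavior of nonautonomous dynamical systems}, Nonlinear Anal. 59 (2004), 35--53.
\bibitem{We} F.~Wegner, {\em Bounds on the density of states in disordered systems}, Z. Phys. B 44 (1981), 9--15.
\bibitem{Yo} L.-S.~Young, {\em Lyapunov exponents for some quasi-periodic cocycles}, Ergodic Theory Dynam. Systems 17 (1997), 483--504.
\end{thebibliography}
\end{document}
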